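\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{On the equivalence of parallel and sequential Hopfield networks on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compare, without replicas, the equilibria of parallel and sequential dynamics for a Hopfield network with $p$ random patterns and finite mean connectivity $c$. For all $c$ and $p$ we prove that the parallel free energy is twice the sequential one above the spin-glass line and its continuation into the retrieval phase. The main step is that the self-consistent equation has no orbit of period two there. We deduce that the known bifurcation lines bound the true paramagnetic phase of both dynamics. When $p\le c/(C_0\log c)^2$, with $C_0$ an absolute constant, the free energies are equivalent at every temperature. For patterns that are only pairwise independent the equivalence can fail.
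\end{abstract}

\section{Introduction}

The neurons of an attractor network can be updated one at a time or all at once. The two rules have different stationary distributions \cite{peretto}, yet they often give the same thermodynamics, as in the fully connected network with finitely many patterns \cite{ags}.

At finite connectivity the sequential model was solved within replica symmetry (RS) by Wemmenhove and Coolen \cite{wc}. P\'erez Castillo and Skantzos \cite{ps} treated the parallel model, whose order parameter is the joint law of three fields $(h,r,t)$. They found the same bifurcation lines as in \cite{wc}. They also observed numerically that $t$ vanishes and that $h$ and $r$ have the same law, and they left the proof open. A bifurcation analysis cannot exclude discontinuous transitions, or equilibrium states that oscillate with period two.

Rigorous results on sparse graphs cover ferromagnets \cite{dm}, the high-temperature Viana--Bray model \cite{gt}, and couplings obeying a spectral condition \cite{mr}. The M\'ezard--Parisi formula has recently been proved for a class of diluted spin glasses \cite{oa,pan}. The fully connected Hopfield model \cite{ali} and non-convex vector spin glasses \cite{chi} have also been solved. The present model is sparse, its couplings are correlated and frustrated, and its two layers share the same disorder. To our knowledge, the equivalence in its frustrated retrieval phase has remained unproved.

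In this paper we prove it in two regimes. Theorem~\ref{th:main} holds for all $c$ and $p$ down to the temperature of the spin-glass bifurcation, and also proves the numerical observations just mentioned. For large $c$ and $\alpha=p/c$ it includes the retrieval region $\sqrt\alpha<1/\beta<1$. Theorem~\ref{th:phase} then gives the exact paramagnetic phase. Theorem~\ref{th:low} extends the equivalence to all temperatures when $p\le c/(C_0\log c)^2$. The retrieval/spin-glass line lies outside these regimes.

Section~\ref{sec:def} defines the model. Section~\ref{sec:saddle} reduces the free energies to a saddle-point problem on a tree, using the counting method of \cite{bc,bbs}, quiet planting \cite{aco} and percolative entropy \cite{ap,acgp}. Section~\ref{sec:self} contains the main step, the exclusion of two-cycles. The phase diagram follows in section~\ref{sec:phase}.

\section{Definitions}\label{sec:def}

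Fix $c,\beta>0$ and $p\ge1$. The vectors $\xi_1,\dots,\xi_N$ are independent and uniform in $\{\pm1\}^p$. The couplings are $J_{ij}=c_{ij}\,\xi_i\cdot\xi_j/c$, where the $c_{ij}=c_{ji}\in\{0,1\}$ are independent with mean $c/N$. The partition functions are
\[
Z^{\rm seq}=\sum_{\s}e^{\beta\sum_{i<j}J_{ij}\s_i\s_j},\qquad
Z^{\rm par}=\sum_{\s,\tau}e^{\beta\sum_{i<j}J_{ij}(\s_i\tau_j+\tau_i\s_j)}.
\]
In the second, $\s$ and $\tau$ are consecutive states of the stationary parallel dynamics. We write $F_N=N^{-1}\E\log Z$, so the free energy is $-F_N/\beta$. Gibbs averages are denoted by $\bra\cdot\ket$, and `w.h.p.' means with probability tending to one.

Put $b=\beta/c$, $K_{\xi\xi'}=b\,\xi\cdot\xi'$ and $\theta=\tanh K$. With $S=\ep_1+\dots+\ep_p$ a sum of independent signs, let
\[
\lambda=\E[\ep_1\tanh(bS)],\qquad \kappa=\E\tanh^2(bS).
\]
The bifurcation lines of \cite{wc,ps} are $c\lambda=1$ (retrieval) and $c\kappa=1$ (spin glass).

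We absorb $\beta$ into the effective fields. Let $g_\theta(h)={\rm artanh}(\theta\tanh h)$, so that $|g_\theta'|\le|\theta|$. For a family of laws $\rho=(\rho_\xi)$, let $(\Gamma\rho)_\xi$ be the law of $\sum_{l=1}^d g_{\theta_l}(h_l)$. Here $d$ is Poisson$(c)$, the $\xi^l$ are uniform, $\theta_l=\theta_{\xi\xi^l}$, and $h_l\sim\rho_{\xi^l}$, independently over $l$. The sequential RS equation is $\rho=\Gamma\rho$, and the RS functional is
\[
\mathcal P(\rho)=\frac c2\E\log\cosh K+\E\log\sum_{\s=\pm1}\prod_{l=1}^d(1+\s\theta_l\tanh h_l)-\frac c2\E\log(1+\theta_{\xi\xi'}\tanh h\tanh h'),
\]
with $\xi,\xi'$ uniform and $h\sim\rho_\xi$, $h'\sim\rho_{\xi'}$ independent.

In the parallel model a field is a function $f=h\s+r\tau+t\s\tau$, modulo constants. The RS equation of \cite{ps} is
\begin{equation}\label{eq:W}
f\overset{d}{=}\sum_{l=1}^d M_{K_l}f_l,\qquad
(M_Kf)(\s,\tau)=\log\sum_{\s',\tau'}e^{K(\s\tau'+\tau\s')+f(\s',\tau')}.
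\end{equation}
When $t=0$, $M_K$ sends $(h,r)$ to $(g_\theta(r),g_\theta(h))$.\footnote{This exchange follows from the Hamiltonian, although the equation as printed in \cite{ps} omits it.} In general, summing over $\tau'$ replaces $t$ by $[g_\theta(r+t)-g_\theta(r-t)]/2$, and summing over $\s'$ acts in the same way. Hence
\begin{equation}\label{eq:t}
|t(M_Kf)|\le\theta^2|t(f)|.
\end{equation}

We use two standard facts. First, the graph may be replaced by Poisson$(cN/2)$ independent uniform edges. The two graphs can be coupled so that the number of differing edges has bounded exponential moments. Second, by bounded differences, $N^{-1}\log Z$ is exponentially concentrated, also when the sum is restricted to a fixed set of configurations.

\section{The saddle-point problem}\label{sec:saddle}

In this section and in section~\ref{sec:cavity}, the vertices carry independent uniform types $x$ from any finite set, and $K_{xy}$ is any symmetric matrix. We assume that the average of $\theta_{xy}^2$ over $y$ equals $\kappa$ for every $x$, and that $c\kappa<1$. An edge has weight $e^{\psi(s,s')}$, where $\psi$ is one of
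\[
K\s\s'\ \ \text{(Ising)},\qquad K(\s\tau'+\tau\s')\ \ \text{(parallel)},\qquad K(\s\s'+\tau\tau')\ \ \text{(two-copy)}.
\]
In the last two cases a spin is a pair $s=(\s,\tau)$.

The graph converges locally to the typed Poisson tree $(T,o)$, which obeys the mass transport principle \cite{al}. We write $H$ for entropy and $I$ for mutual information. For two spin laws set
\[
\Psi(\mu,\mu')=\max_P\{\E_P\psi-I(P)\},
\]
where $P$ runs over their couplings. The unique optimiser has the form $P=\mu\mu'e^{\psi-f-f'}$, with
\begin{equation}\label{eq:sink}
e^{f(s)}=\sum_{s'}\mu'(s')e^{\psi(s,s')-f'(s')}
\end{equation}
and the symmetric relation for $f'$. By duality, $f$ is the gradient of $\Psi$ in $\mu$, up to a constant. Its oscillation is at most that of $\psi$, so $\Psi$ is Lipschitz.

A \emph{belief} $\mu$ assigns a spin law measurably to each rooted typed tree. We write $\mu_v=\mu(T,v)$ and define the Bethe functional
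\[
B(\mu)=\E\Big[H(\mu_o)+\frac12\sum_{v\sim o}\Psi(\mu_o,\mu_v)\Big].
\]
It is bounded, and continuous in $L^1$. A belief on pairs is a \emph{product} if it makes $\s$ and $\tau$ independent.

\begin{lemma}\label{lem:prod}
In the parallel and two-copy models, $\sup B$ equals the supremum over product beliefs, and every maximiser is a product.
\end{lemma}

\begin{proof}
By Ekeland's principle \cite{ek}, for each $\eta>0$ there is a $\mu$ with $B(\mu)\ge\sup B-\eta$ and $B(\mu')\le B(\mu)+\eta\|\mu'-\mu\|_1$ for all $\mu'$. A maximiser has these properties with $\eta=0$.

Such a $\mu$ has full support almost surely. Otherwise, mixing in the uniform law with weight $\ep$ would gain entropy of order $\ep\log(1/\ep)$ at a cost $O(\ep)$.

Let $f_{v\to o}$ be the potential \eqref{eq:sink} at the end $o$ of the edge $ov$. Vary $\mu_o$ in the direction $\s\tau$, on sets where $\min\mu_o$ is bounded below. This gives
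\[
\Big|t(\log\mu_o)-\sum_{v\sim o}t(f_{v\to o})\Big|\le\eta
\]
almost surely, and therefore at every vertex. The bound \eqref{eq:t} holds in both models, so \eqref{eq:sink} yields
\[
|t(f_{v\to o})|\le\theta_{ov}^2\Big(\eta+\sum_{w\sim v,\,w\ne o}|t(f_{w\to v})|\Big).
\]
Iterate this inequality. The remainder after $n$ steps has mean $O((c\kappa)^n)$, so $\E|t(\log\mu_o)|\le\eta/(1-c\kappa)$. Thus $\mu$ is within $O(\eta)$ of a product in $L^1$. Both claims follow, since $B$ is uniformly continuous.
\end{proof}

To count configurations we condition on the local structure of the graph. Let the colour $\chi_0(i)$ be the type of $i$. Let $\chi_{R+1}(i)$ record $\chi_R(i)$ and the number of neighbours of each $\chi_R$-colour, truncated at $R$. Each level has finitely many colours, and the whole sequence $\chi_R(o)$ determines the rooted tree.

Let $\mathcal D_R$ record the colour $\chi_R$ of every vertex and the colour at the far end of each of its half-edges. Any rematching of half-edges that respects these data reproduces the colours, by induction on the level. Given $\mathcal D_R$, the graph therefore consists of independent uniform matchings, one for each pair of colours. By Stirling's formula, a matching with $n$ edges and prescribed spins has a given admissible empirical pair law $P$ with probability
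\begin{equation}\label{eq:types}
\exp\{-nI(P)+O(\log N)\}.
\end{equation}

Let $L_N(s)$ be the law of the graph with spins $s$, seen from a uniform vertex. Let $\mathcal K$ be the compact set of unimodular laws of $(T,o)$ decorated with spins. W.h.p.\ all the $L_N(s)$ lie in any given neighbourhood of $\mathcal K$. For $\pi\in\mathcal K$, let $\mu^\pi$ be the law of $s_o$ given $(T,o)$.

\begin{lemma}\label{lem:up}
Let $\mathcal C\subset\mathcal K$ be compact, and suppose $B(\mu^\pi)<F$ for all $\pi\in\mathcal C$. There are an open $U\supset\mathcal C$ and $\delta>0$ such that w.h.p.\ the configurations with $L_N(s)\in U$ have total weight at most $e^{N(F-\delta)}$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a single $\pi$. W.h.p.\ the mean square degree is bounded. Then $L_N(s)$ close to $\pi$ forces the colour--spin statistics of vertices and edges to be close to those of $\pi$.

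These statistics take polynomially many values. By \eqref{eq:types}, the expected weight of such configurations given $\mathcal D_R$ has exponential rate at most
\[
H(s_o\mid\chi_R(o))+\frac c2\big[\E\psi(s_o,s_v)-I(s_o;s_v\mid\chi_R(o),\chi_R(v))\big],
\]
up to an error that vanishes as $U$ shrinks. The bracket is computed at a typical edge $ov$.

As $R\to\infty$, martingale convergence replaces the colours by the whole tree. Given the tree, $(s_o,s_v)$ is a coupling of $\mu^\pi_o$ and $\mu^\pi_v$, by unimodularity. The limit is thus at most $B(\mu^\pi)$. Markov's inequality completes the proof.
\end{proof}

For an Ising belief with mean $m(T)$, let $m_i^R$ be the value of $\E[m\mid\chi_R]$ at the colour of $i$, and put
\[
D_R(\s)=\sum_a\Big|\sum_{i:\chi_R(i)=a}(\s_i-m_i^R)\Big|.
\]

\begin{lemma}\label{lem:low}
If $\mu$ is an Ising belief, or a product belief of the parallel model, then $\liminf F_N\ge B(\mu)$. In the Ising case this remains true when the weights are multiplied by $e^{-\ep D_R}$.
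\end{lemma}

\begin{proof}
By continuity we may replace $\mu$ by $\E[\mu\mid\chi_{R'}]$ with $R'\ge R$ large. Work conditionally on $\mathcal D_{R'}$, and call the law of the graph $Q$. Draw the spins independently from $\mu$, and then draw $G$ with probability proportional to $Q(G)e^{\sum_e\psi}$. Let $Q^*$ be the law of this planted graph.

By \eqref{eq:types}, the edge statistics concentrate at the optimal couplings $P_e$. Exploring half-edges one at a time shows that $(G,s)$ converges locally to $T$ carrying the Markov chain with edge laws $P_e$. In the Ising case this is an Ising chain with couplings $K$ and some fields. In the parallel case $P_e$ is the product of the optimal couplings of $(\s,\tau')$ and $(\tau,\s')$. We then have two independent such chains, on the two components of the bipartite double cover of $T$.

Put $\Phi=\E[H(\mu_o)-\frac12\sum_{v\sim o}I(P_{ov})]$. By \eqref{eq:types}, the law of $G$ given $s$ has mean relative entropy $\sum_eI(P_e)+o(N)$ with respect to $Q$. This quantity equals $I(s;G)+{\rm KL}(Q^*\|Q)$. Averaging over $\mathcal D_{R'}$, we get
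\begin{equation}\label{eq:KL}
H(s\mid G)=N\Phi+{\rm KL}(Q^*\|Q)+o(N).
\end{equation}
Now reveal the spins in random order, and retain in each conditional entropy only the information in a fixed ball. Letting $N$ and then the radius tend to infinity gives
\begin{equation}\label{eq:perc}
\limsup N^{-1}H(s\mid G)\le\int_0^1\E H(s_o\mid s_{Y_x\setminus o})\,dx.
\end{equation}
Here $Y_x$ contains each vertex of $T$ independently with probability $x$.

We show that this integral equals $\Phi$. With $d_v$ the degree of $v$, let
\[
\phi_v(Y)=\frac12\sum_{w\sim v}H(s_v,s_w\mid s_Y)-(d_v-1)H(s_v\mid s_Y).
\]
Then $\E\phi_o(Y_x)$ equals $\Phi$ at $x=0$ and vanishes at $x=1$. Russo's formula and mass transport give, with $Y=Y_x\setminus o$,
\[
-\frac{d}{dx}\E\phi_o(Y_x)=\E\Big[\sum_eI(s_o;s_e\mid s_Y)-\sum_v(d_v-1)I(s_o;s_v\mid s_Y)\Big].
\]

To justify this, note that conditioning changes only the fields of an Ising chain. Each regression slope across an edge is then at most $|\theta|$ in modulus. The mutual information of two bits is at most their squared correlation. Hence, for $v\ne o$, we have $I(s_o;s_v\mid s_Y)\le2\prod\theta_e^2$, the product being along the path from $o$ to $v$. As $c\kappa<1$, both sums have an integrable bound independent of $Y$. The formula follows from its version for finite $Y$ by dominated convergence.

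By the Markov property, $s_e$ can be replaced by the spin at the end of $e$ nearer to $o$. The sums then cancel, except for $H(s_o\mid s_Y)$. So the integral in \eqref{eq:perc} is $\Phi$, and \eqref{eq:KL} gives ${\rm KL}(Q^*\|Q)=o(N)$.

The Gibbs variational principle gives $\E_{Q^*}\log Z\ge NB(\mu)-o(N)$. A switching of two edges changes $\log Z$ by $O(1)$, so under $Q$ it is sub-Gaussian with variance parameter $O(N)$. Its means under $Q$ and $Q^*$ therefore differ by $O(\sqrt{N\,{\rm KL}})=o(N)$. Finally, $D_R$ does not depend on the matchings and is $o(N)$ for the planted spins, so the extra factor changes nothing.
\end{proof}

The three lemmas show that, in the Ising and parallel models,
\begin{equation}\label{eq:max}
\lim F_N=\max_\mu B(\mu).
\end{equation}
The maximum is attained, since otherwise Lemma~\ref{lem:up} with $\mathcal C=\mathcal K$ and $F=\sup B$ would contradict the lower bound.

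\section{The self-consistent equation and the free energy}\label{sec:self}

\subsection{Derivation of the self-consistent equation}\label{sec:cavity}

\begin{lemma}\label{lem:cav}
Every maximiser of an Ising model has the form $\mu_o(\s)\propto e^{h(T)\s}$, where almost surely
\begin{equation}\label{eq:rec}
h(T)=\sum_lg_{\theta_l}(h(T_l))
\end{equation}
and the $T_l$ are the subtrees of the children of the root.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:prod}, the maximiser has full support. Put $m=\tanh h$, and tilt the Gibbs measure by $e^{-\ep D_R}$. By Lemma~\ref{lem:low} this lowers $\log Z$ by $o(N)$ in $L^1$. Jensen's inequality then gives $\E\bra D_R\ket=o(N)$ under the tilted measure.

In the two-copy model, let $\mathcal C_R\subset\mathcal K$ be defined by
\[
\E[\s_o\mid\chi_R]=\E[\tau_o\mid\chi_R]=\E[m\mid\chi_R],\qquad|\E\s_o\tau_o-\E m^2|\ge\delta.
\]
These compact sets decrease with $R$. By Lemma~\ref{lem:prod}, no law in their intersection gives a maximiser. For large $R$, $\mathcal C_R$ therefore lies in an open set of exponentially small relative weight, by Lemma~\ref{lem:up}. It follows that for two replicas of the tilted measure,
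\[
\bar q=N^{-1}\sum_i(\s_i-m_i^R)(\s_i'-m_i^R)
\]
satisfies $|\bar q|\le3\delta$ w.h.p., for large $R$ and any $\ep>0$.

For uniform $i,j$, the mean squares of $\bra\s_i-m_i^R\ket$ and $\bra(\s_i-m_i^R)(\s_j-m_j^R)\ket$ are $\E\bra\bar q\ket$ and $\E\bra\bar q^2\ket$. So the one-point functions are close to $m_i^R$, and the two-point functions nearly factorise.

Now add the edge $ij$. Up to $o(1)$ in total variation, we obtain the original ensemble with a uniformly marked edge. The new magnetisation at $i$ is therefore close to the new value of $m_i^R$. The number of colours that change is bounded in probability, so the change in $\ep D_R$ disappears as $\ep\to0$. Apart from that change, the new magnetisation is
\[
\frac{\bra\s_i\ket+\theta\bra\s_j\ket}{1+\theta\bra\s_i\s_j\ket}.
\]
Let $N\to\infty$, $\ep\to0$ and $R\to\infty$, in this order. We find that attaching an independent tree $T'$ to the root adds $g_\theta(h(T'))$ to $h(T)$, almost surely. An isolated root has $h=0$ by maximality. Induction on the degree of the root gives \eqref{eq:rec}.
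\end{proof}

\subsection{Absence of two-cycles}

We return to the Hopfield couplings.

\begin{proposition}\label{prop:cycle}
Let $c\kappa<1$. If $\rho=\Gamma\rho'$ and $\rho'=\Gamma\rho$, then $\rho=\rho'$.
\end{proposition}

In the retrieval phase $\Gamma$ has several fixed points, so this cannot follow from a contraction estimate alone. We combine a positivity property of convolutions with bounds on the spectrum of the couplings.

Let $(\Theta_k\varphi)(\xi)=\E_{\xi'}[\theta_{\xi\xi'}^k\varphi(\xi')]$. The products of $n$ distinct coordinates of $\xi$ are eigenfunctions, with eigenvalues
\[
\lambda_{k,n}=\E[\tanh^k(bS)\,\ep_1\cdots\ep_n].
\]
These vanish unless $n\equiv k\pmod2$, and $|\lambda_{k,n}|\le\kappa$ for $k\ge2$.

Let $\theta_\pm$ be the values of $\theta=\tanh(bS)$ at $\ep_1=\pm1$. For odd $k$ we have $\theta_+^k\ge\theta_-^k$. Together with Parseval's identity, this gives
\begin{equation}\label{eq:odd}
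|\lambda_{k,n}|\le\lambda_{k,1}\le(\E\theta^{2k}/p)^{1/2}.
\end{equation}
With $w=\frac12\tanh2b$, we also have $(\theta_+-\theta_-)/2=w(1-\theta_+\theta_-)$. Since $\E|\theta_+\theta_-|\le\kappa$,
\begin{equation}\label{eq:first}
\lambda\ge w(1-\kappa),\qquad|\lambda_{1,n}|\le w\kappa\quad(n\ge2).
\end{equation}

\begin{lemma}\label{lem:spec}
Suppose $u=\sqrt{p\kappa}<1$. Then $\lambda_{k,n}/\kappa$ lies in $[-u/2,1/u]$ for $k=1$, in $[-u^2/\sqrt2,1]$ for even $k$, and in $[-u^2/\sqrt2,u]$ for odd $k\ge3$.
\end{lemma}

\begin{proof}
The variables $\theta^2/\kappa$ and $S^2/p$ have mean one and increase with $|S|$, and their ratio decreases. The first is therefore smaller in convex order, so
\[
\E\theta^4\le(3-2/p)\kappa^2,\qquad\E\theta^6\le(15-30/p+16/p^2)\kappa^3\le p^2\kappa^3.
\]
With \eqref{eq:odd}, this proves the upper bounds.

For $n\le2$ the eigenvalues are non-negative. Indeed, for even $k$, $\lambda_{k,2}$ is a positive multiple of ${\rm Cov}(\theta^k,S^2)$. So assume $p\ge n\ge3$. By \eqref{eq:odd} and \eqref{eq:first},
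\[
u\ge p\lambda\ge pw(1-\kappa)>(p-1)w.
\]
Thus $w<u/2$, which settles $k=1$. If $k\ge4$ and $p\ge4$, then $|\lambda_{k,n}|\le\E\theta^4\le\frac58u^2\kappa$. Three cases remain.

\emph{Case $p=3$.} Here $x=\tanh b$ has $x^2\le\kappa<1/3$, so $\tanh3b=x(3+x^2)/(1+3x^2)>5x/3$. For odd $k\ge3$ we get $4\lambda_{k,3}=\tanh^k3b-3x^k>0$.

\emph{Case $p=4$.} Put $x=\tanh2b<2/3$ and $y=\tanh4b=2x/(1+x^2)>18x/13$. Then $8\lambda_{3,3}=y^3-2x^3>0$. Also $\kappa=(y^2+4x^2)/8\ge xy/2$, whence
\[
-\lambda_{2,4}=\frac{4x^2-y^2}8=\frac{x^2y^2(2+x^2)}8\le\frac32\kappa^2=\frac38u^2\kappa.
\]

\emph{Case $p\ge5$.} Since $\tanh2b<2u/(p-1)<1/2$, we have $b\le1.1u/(p-1)$ and $pb\le11/8$. On $(0,11/8]$ we have $\sinh2x\le6x$, so $\tanh^3(x)/x$ increases there. The eigenvalue $\lambda_{3,3}$ is a positive multiple of $\E[\theta^3S(S^2-3p+2)]$. As $\E[S^2(S^2-3p+2)]=0$, it is non-negative.

For $n\ge4$, taking four differences gives $|\lambda_{k,n}|\le b^4\sup|(\tanh^k)''''|$. In terms of $x=\tanh$, the fourth derivatives for $k=2$ and $k=3$ are
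\[
-8(1-x^2)[2-15x^2(1-x^2)],\qquad-24(1-x^2)[T_5(x)+x^3(1-x^2)],
\]
where $T_5$ is the Chebyshev polynomial. Both are at most $24$ in modulus. Finally,
\[
24b^4\le\frac{24(1.1)^4p}{(p-1)^4}\,u^2\kappa<0.69\,u^2\kappa.\qedhere
\]
\end{proof}

For a signed measure $y$ on $\mathbb R$ with zero mass and finite first moment, put $y_k=\int\tanh^kx\,y(dx)$ and
\[
\|y\|^2=\sum_{k\ge1}\frac{y_k^2}k=-\iint\log\cosh(x-x')\,y(dx)\,y(dx').
\]
The equality follows from $1-\tanh x\tanh x'=\cosh(x-x')/(\cosh x\cosh x')$. Let $\mathcal H$ be the completion, with scalar product $(\cdot,\cdot)$.

The second expression shows that each translation $U_h$ is unitary on $\mathcal H$. This is a form of the classical M\"obius invariance of the Dirichlet norm. Convolution with a probability measure is therefore a contraction.

\begin{lemma}\label{lem:pos}
Let $V$ be convolution with a probability measure, and let $0<\omega<1$. Put $a=(\omega+1/\omega)/2$. Set $a_1=\omega$, $a_k=1$ for even $k$, and $a_k=a$ for odd $k\ge3$. Then
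\[
(y,Vy)+\sum_ka_ky_k^2/k\ge0\qquad(y\in\mathcal H).
\]
\end{lemma}

\begin{proof}
By averaging we may take $V=U_h$, and then replace it by $C=(U_h+U_{-h})/2$. This operator commutes with the reflection $y_k\mapsto(-1)^ky_k$, so even and odd indices can be treated separately. For even indices, $\|C\|\le1$ suffices.

The vector $e=(1,0,0,\dots)=\lim_{\ep\to0}(\delta_\ep-\delta_0)/\ep$ belongs to $\mathcal H$, and $(e,U_he)={\rm sech}^2h$. From $2\omega(a+C)=(1+\omega U_h)(1+\omega U_{-h})$ we get
\[
(e,(a+C)^{-1}e)=\frac1{a-\omega}\Big[1+2\sum_{n\ge1}(-\omega)^n{\rm sech}^2(nh)\Big]\le\frac1{a-\omega},
\]
because the series alternates with decreasing terms. By Cauchy--Schwarz, $(y,(a+C)y)\ge(a-\omega)y_1^2$. This is the claim for odd indices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
The laws $\rho_\xi$ and $\rho'_\xi$ are compound Poisson, with compactly supported jump measures $\nu_\xi$ and $\nu'_\xi$ of mass $c$. Put $z=\rho-\rho'$ and $y=\nu-\nu'$. Differentiating along the segment from $\nu'_\xi$ to $\nu_\xi$ gives $z(\xi)=V_\xi\,y(\xi)$, where $V_\xi$ is convolution with the average of the intermediate compound Poisson laws. Since $\tanh g_\theta(h)=\theta\tanh h$, the hypothesis gives
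\[
y_k=-c\,\Theta_kz_k.
\]

If $p\kappa\ge1$, then $\lambda\le\kappa$ by \eqref{eq:odd}. Hence $\E_\xi\|z\|^2\le\E_\xi\|y\|^2\le(c\kappa)^2\E_\xi\|z\|^2$, and $z=0$.

Otherwise take $\omega=u/2$ in Lemma~\ref{lem:pos}, and add $A(\|y\|^2-\|z\|^2)\ge0$ with $A=u/(2(1-u^2))$. Average over $\xi$, and let $z_{k,n}$ be the projection of $z_k$ on products of $n$ coordinates. We obtain
\begin{equation}\label{eq:sum}
0\le\sum_{k,n}\frac1k\,Q_k(c\lambda_{k,n})\,\E_\xi z_{k,n}^2,\qquad Q_k(\ell)=a_k\ell^2-\ell-A(1-\ell^2).
\end{equation}

Each $Q_k$ is convex and negative at $0$. We check the endpoints of the intervals in Lemma~\ref{lem:spec}. On the right, $Q_1(1/u)=0$, $Q_k(1)=0$ for even $k$, and $Q_k(u)=u^3/4-u/2<0$ for odd $k\ge3$. On the left, with $v=u^2$,
\[
Q_1(-u/2)=\frac u2\Big[1+\frac v4-\frac{1-v/4}{1-v}\Big]<0.
\]
For $k\ge2$, we use $a_k\le1/u+u/4$ and $\sqrt2u\le v+\frac12$ to get
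\[
\frac{2(1-v)}u\,Q_k\Big(\frac{-v}{\sqrt2}\Big)\le(1-v)\Big(\frac12+2v+\frac{v^2}4\Big)-1+\frac{v^2}2\le-\frac12+\frac32v-\frac54v^2<0.
\]
As $c\kappa<1$, every $c\lambda_{k,n}$ is interior to its interval. All coefficients in \eqref{eq:sum} are thus negative, and $z=0$.
\end{proof}

\subsection{The free energy}

\begin{theorem}\label{th:main}
For every $c$, $p$ and $\beta$ with $c\kappa<1$, the following hold.
\begin{enumerate}
\item[(a)] The limits exist and satisfy
\[
\lim F_N^{\rm par}=2\lim F_N^{\rm seq}=2\max\{\mathcal P(\rho):\rho=\Gamma\rho\}.
\]
The first equality also holds when $c\kappa=1$.
\item[(b)] For either dynamics and any $\ep>0$, w.h.p.\ the magnetisations of the sublattices $\{i:\xi_i=\xi\}$ are within $\ep$ of $\int\tanh h\,d\rho_\xi$ for some maximising $\rho$. In the parallel model the same $\rho$ serves for $\s$ and $\tau$.
\item[(c)] Every solution of \eqref{eq:W} has $t=0$ and $h=r$ almost surely.
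\end{enumerate}
\end{theorem}

\begin{proof}
We use one observation three times. Suppose that $h$ and $h'$ are computed by the cavity recursion from independent, identically distributed pairs $(h_l,h'_l)$, whose two members have the same law given $\xi^l$. Then $h-h'$ is a centred compound Poisson sum given $\xi$, so
\begin{equation}\label{eq:L2}
\E(h-h')^2\le c\kappa\,\E(h_1-h'_1)^2.
\end{equation}

For (c), the bound \eqref{eq:t} gives $\E|t|\le c\kappa\,\E|t|<\infty$, so $t=0$. The laws of $h$ and $r$ then form a two-cycle of $\Gamma$, and they agree by Proposition~\ref{prop:cycle}. Now \eqref{eq:L2} gives $h=r$.

For (a), introduce an auxiliary Ising model with connectivity $2c$ and types $(\xi,j)$, where $j\in\{1,2\}$ is called the side. The coupling is $K_{\xi\xi'}$ between different sides and zero otherwise. This model satisfies the assumptions of section~\ref{sec:saddle}. The component of the root through edges that change side is a Poisson$(c)$ tree $T$. A product belief $\mu^1\otimes\mu^2$ of the parallel model defines an auxiliary belief, by applying $\mu^j$ to $T$ when the root has side $j$. Its value satisfies $B^{\rm par}=2B^{\rm aux}$.

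Take a maximiser $h$ of the auxiliary model. By Lemma~\ref{lem:cav}, its laws on the two sides form a two-cycle of $\Gamma$, so they agree. Evaluate $h$ on two auxiliary trees that have the same component $T$, have opposite sides, and are otherwise independent. By \eqref{eq:rec} and \eqref{eq:L2}, the two values are equal. They are also independent given $T$, so they equal a function of $T$ alone. The maximiser is therefore a belief of the sequential model.

With Lemma~\ref{lem:prod}, this gives $\max B^{\rm par}\le2\max B^{\rm seq}$. Beliefs $\mu\otimes\mu$ give the reverse inequality. It also follows that the parallel maximisers are exactly the $\mu\otimes\mu$ with $\mu$ a sequential maximiser.

It remains to identify the maximum. If $h$ satisfies \eqref{eq:rec} and has laws $\rho$, the optimal coupling on an edge is proportional to $e^{K\s\s'+h\s+h'\s'}$, where $h,h'$ are the fields of the two half-trees. Substituting it gives $B=\mathcal P(\rho)$.

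Conversely, let $\rho=\Gamma\rho$. Start the recursion from independent fields with laws $\rho$ at depth $n$. By \eqref{eq:L2}, the root fields converge in $L^2$ to a function of $T$ that satisfies \eqref{eq:rec} and has laws $\rho$. Thus $\max B^{\rm seq}=\max\mathcal P$.

Part (a) now follows from \eqref{eq:max}. It extends to $c\kappa=1$ because $\kappa$ increases strictly with $\beta$ and the $F_N$ are uniformly Lipschitz in $\beta$. Part (b) is Lemma~\ref{lem:up}, applied to the laws whose magnetisations are at distance at least $\ep$ from those of all maximisers.
\end{proof}

The threshold in (c) is sharp. For $h=r=0$, equation \eqref{eq:W} becomes $t=\sum_lg_{\theta_l^2}(t_l)$. This is the recursion of a ferromagnet, which has a non-zero solution when $c\kappa>1$ \cite{ly}.

\section{Phase diagrams}\label{sec:phase}

\subsection{The transition lines}

For two independent equilibrium configurations let $q_a=N^{-1}\sum_ia_ia_i'$. Here $a=\s$ in the sequential model, and $a\in\{\s,\tau,\s\tau\}$ in the parallel one. We call a model \emph{paramagnetic} if $\E\bra\mathbf1\{|q_a|>\ep\}\ket$ is exponentially small in $N$ for every $a$ and $\ep>0$. This expresses that an infinitesimal coupling between replicas creates no overlap. Put $F_0=\log2+\frac c2\E\log\cosh K$.

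\begin{theorem}\label{th:phase}
For all $c$ and $p$, and for both dynamics:
\begin{enumerate}
\item[(i)] If $c\kappa<1$ and $c\lambda\le1$, the model is paramagnetic and $\lim F_N^{\rm seq}=F_0$.
\item[(ii)] If $c\kappa<1<c\lambda$, then $\lim F_N^{\rm seq}>F_0$, and $\|N^{-1}\sum_i\xi_i\s_i\|$ is w.h.p.\ bounded away from zero. The model is not paramagnetic.
\item[(iii)] If $c\kappa>1$, the model is not paramagnetic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Compare a fixed point $\rho$ with the trivial one, setting $z=\rho-\delta_0$. As in Proposition~\ref{prop:cycle},
\begin{equation}\label{eq:triv}
\E_\xi\|z\|^2\le\E_\xi(c\,\Theta_1z_1)^2+(c\kappa)^2\sum_{k\ge2}\E_\xi z_k^2/k.
\end{equation}
If $c\lambda\le1$, this forces $z_2=0$ and hence $\rho=\delta_0$. The only maximiser is thus the uniform belief, whose sequential value is $F_0$.

We next show that $L_N$ concentrates exponentially at the zero-field Markov chain $\pi_0$. By Lemma~\ref{lem:up}, it suffices to consider configurations whose spin frequencies on each sublattice are within $\eta$ of uniform. Remove the factors $\cosh K$ from the weight, leaving a product $W(s)$ of factors of the form $1+\theta\s\s'$. Given the patterns, $\E W(s)=e^{O(\eta)N}$.

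Under the graph law tilted by $W(s)$, the edges are still independent. The frequency of any fixed finite neighbourhood has limiting mean tending to its $\pi_0$-value as $\eta\to0$. It concentrates exponentially, at a rate independent of $\eta$. Taking $\eta$ small and applying Markov's inequality proves the claim.

Let $A_i$ be the conditional Gibbs mean of $a_i$ given the spins at distance greater than $\ell$ from $i$. For the zero-field chain, the mutual information between the root and a set of vertices is at most the sum of their individual mutual informations with the root \cite{ekps}. Hence $\E_{\pi_0}A_o^2=O((c\kappa)^\ell)$. For large $\ell$ we get $\sum_i|A_i|\le\ep N/2$, outside a set of exponentially small Gibbs probability.

Discard at most $\ep N/8$ vertices whose balls of radius $2\ell+1$ are large. Split the others into boundedly many classes with mutual distances above $2\ell+1$. Within a class, the variables $a_i-A_i$ are independent and centred given the spins outside the balls of radius $\ell$. Hoeffding's inequality now gives $|\sum_ia_i'(a_i-A_i)|\le\ep N/2$ with exponentially high probability, uniformly in the second replica.

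Thus w.h.p.\ $\bra\mathbf1\{|q_a|>\ep\}\ket$ is exponentially small. Concentration of the restricted free energy gives the same for its mean.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $c\,\Theta_1\zeta=L\zeta$ with $L>1$; here $\zeta(\xi)=\xi^1$ and $L=c\lambda$. The map
\[
\varphi\mapsto(1-L)\zeta(\xi_o)+\sum_l\theta_l\varphi(T_l)
\]
preserves the affine space $\{\varphi\in L^2:\E[\varphi\mid\xi_o]=\zeta(\xi_o)\}$ and contracts it by $\sqrt{c\kappa}$. Let $\varphi$ be its fixed point, and put $\varphi_v=\varphi(T,v)$.

The second variation of $B$ at the uniform belief, for magnetisations proportional to $\varphi$, is
\[
-\E\Big[\varphi_o\Big(\varphi_o-\sum_{v\sim o}\theta_{ov}\frac{\varphi_v-\theta_{ov}\varphi_o}{1-\theta_{ov}^2}\Big)\Big].
\]
By the recursion, the fraction equals $\varphi(T_v)$. The expression is therefore $(L-1)\E\zeta^2>0$. It stays positive after truncating $\varphi$, since $\varphi_o$ is square integrable at a typical edge. So $\max B>F_0$.

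If a fixed point has zero overlap with every pattern, then $z_{1,1}=0$. In that case \eqref{eq:first} and \eqref{eq:triv} make it trivial. Hence no maximiser has zero overlap, and Lemma~\ref{lem:up} bounds the overlap away from zero.

Finally, if $m$ is the overlap with one pattern, then $\bra m^2\ket^2\le\bra q_\s^2\ket$ by Cauchy--Schwarz. So the model is not paramagnetic.
\end{proof}

\begin{proof}[Proof of (iii)]
We treat the parallel model; the sequential proof is the same with one species. Suppose the model is paramagnetic. For independent uniform $i,j$, set
\[
X_N=\sum_{a,a'\in\{\s,\tau\}}\E\bra a_ia'_j\ket^2=\E\bra(q_\s+q_\tau)^2\ket\in[1/N,4].
\]
Remove a vertex $o$ from the system of size $N+1$. The remaining graph has density $1+o(1)$ with respect to the system of size $N$, outside an event of probability $o(1/N)$.

Suppose $o$ has $d\le D$ neighbours $i_1,\dots,i_d$. Write $O(\tau)$ and $E(\tau)$ for the odd and even parts of $\prod_l(1+\theta_l\tau_{i_l})$. Then
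\[
\bra\s_oa_j\ket_{N+1}=\frac{\bra a_jO(\tau)E(\s)\ket}{\bra E(\tau)E(\s)\ket}.
\]
The terms of the numerator with one neighbour are $\theta_l\bra a_j\tau_{i_l}\ket$. For any other term, the mean square is bounded by the mean of a product of at least three overlaps. Two of these are among $q_\s,q_\tau$, by parity. By hypothesis this mean is $o(X_N)$.

The denominator is bounded below, and each of its non-constant terms involves at least two neighbours. Multiply such a term by $\bra a_j\tau_{i_l}\ket$, square, and average first over a neighbour other than $i_l$. This produces a factor $\bra|q_{a'}|\ket$, so the result is again $o(X_N)$. Therefore
\[
\bra\s_oa_j\ket_{N+1}=\sum_l\theta_l\bra a_j\tau_{i_l}\ket+o(X_N^{1/2})\quad\text{in }L^2.
\]
The summands are conditionally independent and identically distributed, so their cross terms are non-negative. The same holds for $\tau_o$. We conclude that
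\[
X_{N+1}\ge\big(\kappa\,\E[d\,\mathbf1_{d\le D}]-o(1)\big)X_N.
\]
For large $D$ the factor exceeds one, which contradicts $X_N\le4$.
\end{proof}

\subsection{Low temperatures}

At low temperature we compare the two models directly, using Zhao's bipartite swapping trick \cite{zhao}.

\begin{theorem}\label{th:low}
There is an absolute constant $C_0\ge2$ such that, if $c\ge2$ and $\min(\beta,c/p)\ge C_0\log c$, then
\begin{equation}\label{eq:equiv}
F_N^{\rm par}-2F_N^{\rm seq}\to0.
\end{equation}
Consequently, if $c\ge2$ and $p\le c/(C_0\log c)^2$, then \eqref{eq:equiv} holds at every temperature.
\end{theorem}

\begin{proof}
Write $S_{ij}=\xi_i\cdot\xi_j$, $\alpha=p/c$ and $m(\s)=N^{-1}\sum_i\xi_i\s_i$. Condition on patterns whose sublattice frequencies are $2^{-p}+o(1)$.

\emph{Step 1: one pattern is retrieved.} For fixed $(\s,\tau)$, the sum $c^{-1}\sum_{ij\in E}S_{ij}(\s_i\tau_j+\tau_i\s_j)$ over the edges is compound Poisson. Its mean is $Nm(\s)\cdot m(\tau)$, its variance is at most $(2\alpha+o(1))N$, and its jumps are at most $2\alpha$. For $\alpha\le1/16$, Bernstein's inequality bounds the probability of a deviation $4\sqrt\alpha N$ by $e^{-(3-o(1))N}$. So w.h.p.\ none of the $4^N$ pairs deviates this much.

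Comparing with the pair in which both layers equal a pattern, we find that almost all the parallel weight has
\[
m(\s)\cdot m(\tau)\ge1-\delta,\qquad\delta=8\sqrt\alpha+2/\beta.
\]
Taking $\tau=\s$ gives the same conclusion for the sequential model.

The sublattice magnetisation is then a function $\{\pm1\}^p\to[-1,1]$ with Fourier weight at least $1-2\delta-o(1)$ on level one. It is within $O(\sqrt\delta)$ of its sign in $L^2$. By the Friedgut--Kalai--Naor theorem \cite{fkn}, a $\pm1$-valued function with level-one weight $1-\eta$ differs from a signed coordinate on a fraction $O(\eta)$ of the cube, uniformly in $p$.

For large $C_0$, therefore, both layers agree with one signed pattern $\zeta$ outside a \emph{defect set} $W$ of size at most $N/100$. Such pairs carry a fraction $1-o(1)$ of the parallel weight. They carry at least $1/(2p)-o(1)$ of the two-copy weight $(Z^{\rm seq})^2$.

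\emph{Step 2: defect clusters are small.} Gauge $\zeta$ to $1$, so that $\sum_jS_{ij}=N+o(N)$. Fix a set $C$ of size $k\le N/100$ and one of its $3^k$ defect assignments. Extend it by $(1,1)$, and write $\s=1-2x$, $\tau=1-2y$. In the parallel model the edge $ij$ loses $bS_{ij}w_{ij}$ in the exponent, where
\[
w_{ij}=2(x_i+y_i+x_j+y_j)-4(x_iy_j+y_ix_j)\in[0,4].
\]
In the two-copy model the last bracket is $x_ix_j+y_iy_j$.

For unit vectors $v$ we have $\sum_i(v\cdot\xi_i)^4\le4N$. H\"older's inequality gives $\|\sum_ix_i\xi_i\|^2\le2k\sqrt{kN}$, and likewise for $y$. Hence, in both models,
\[
\frac1{2N}\sum_{i,j}S_{ij}w_{ij}\ge\big(2-8\sqrt{k/N}-o(1)\big)k\ge k,\qquad\frac1{2N}\sum_{i,j}S_{ij}^2w_{ij}^2\le17pk.
\]

Put $\Delta=\sum_{ij\in E}S_{ij}w_{ij}$ and $b'=\min(b,1/(34p))$. Resetting the spins on $C$ shows that $C$ is a component of $W$, with this assignment, with Gibbs probability at most $\min(1,e^{-b\Delta})\le e^{-b'\Delta}$. The Poisson exponential formula, with $e^{-x}\le1-x+x^2$ for $|x|\le1$, gives $\E e^{-b'\Delta}\le e^{-b'ck/2}$.

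A component contains a spanning tree, and each prescribed edge contributes a further factor of at most $ec/N$. The expected number of components of size $k$ is thus at most
\[
\binom Nk3^kk^{k-2}(ec/N)^{k-1}e^{-b'ck/2}\le N\big(3e^2c\,e^{-b'c/2}\big)^k\le Ne^{-k},
\]
for large $C_0$. Call a pair \emph{good} if it is as in Step 1 and all components of $W$ have fewer than $2\log N$ vertices. In each model, w.h.p.\ the good pairs carry a fraction of the weight that is bounded away from zero.

\emph{Step 3: swapping.} Fix $\eta>0$. By a first moment count, w.h.p.\ every set of $k\le2\log N$ vertices spans at most $(1+\eta)k$ edges. Also, only $o(N)$ vertices lie within distance $1/\eta$ of a cycle of length at most $1/\eta$. Uniformly over good pairs, the graph induced on $D=\{i:\s_i\ne\tau_i\}\subset W$ is therefore a forest plus $o(N)$ edges.

For each $D$, fix a spanning forest and a proper two-colouring of it. Exchange $\s_i$ and $\tau_i$ on one colour class. This is an involution on good pairs. An edge with both ends outside $D$ has the same weight in the two models. An edge with one end in $D$ has weight one in both. An edge inside $D$ has opposite exponents in the two models, and the exchange reverses this sign on every forest edge.

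The two sums over good pairs therefore agree up to a factor $e^{o(N)}$. With concentration, this proves \eqref{eq:equiv}.

For the last assertion, note that $c\kappa\le\beta^2p/c$. Theorem~\ref{th:main} covers $\beta\le\sqrt{c/p}$, and the first assertion covers all larger $\beta$.
\end{proof}

\subsection{Pairwise independent patterns}

The spectral bounds of Lemma~\ref{lem:spec} use full independence of the patterns, and some such assumption is needed. Draw each $\xi_i$ uniformly from the columns of a normalised $64\times64$ Hadamard matrix with its constant row removed. The $63$ patterns are unbiased and pairwise independent, and $\xi\cdot\xi'\in\{63,-1\}$.

Take $c=4$ and $\tanh b=0.4$. Then $c\kappa<0.71$. The operator $c\,\Theta_1$ has an eigenvalue below $-1.5$ on constants, and its other eigenvalues lie in $(0,0.09)$.

A product belief with opposite magnetisations in the two layers has twice the value of $B$ for the Ising model with couplings $-K$. The proof of Theorem~\ref{th:phase}(ii), with $\zeta=1$, and Lemma~\ref{lem:low} give $\liminf F_N^{\rm par}>2F_0$.

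For the sequential model, averaging over the edges gives
\[
\E\sum_\s\prod_{ij\in E}(1+\theta_{ij}\s_i\s_j)=\sum_\s\exp\Big(\frac c{2N}\sum_{i,j}\theta_{ij}\s_i\s_j\Big).
\]
W.h.p.\ the exponent is at most $\frac12\sum_xN_xm_x^2$, where $N_x$ and $m_x$ are the sublattice sizes and magnetisations. By the binomial bound, the sum is at most $2^N$ times a polynomial in $N$. Jensen's inequality gives $\limsup F_N^{\rm seq}\le F_0$. The two dynamics are not equivalent in this Hebbian network.

\section{Discussion}

For $c\kappa<1$, the equivalence of the two dynamics has two separate causes. The field $t$ that couples the layers dies out for general couplings, because each edge reduces it by a factor $\theta^2$. The layers then agree because the negative eigenvalues of the Hopfield kernels are too small to sustain a two-cycle. This second property depends on the patterns, as the Hadamard example shows. At low load and low temperature the cause is geometric: the layers disagree only on a set that is almost a forest.

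The replica predictions of \cite{wc,ps} for the boundary of the paramagnetic phase are thus exact. At fixed $p$, increasing the connectivity eventually gives equivalence at every temperature.

We have not treated $c\kappa>1$ outside the range of Theorem~\ref{th:low}, beyond showing that the model is not paramagnetic there. In particular, the coincidence of the retrieval/spin-glass lines remains open, as does the critical connectivity suggested in \cite{ps} at fixed $\alpha$. It would also be of interest to prove that, for $p\ge3$, the maximisers in Theorem~\ref{th:main} retrieve at most one pattern.

\end{document}
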